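# SUBMODULAR FUNCTIONS OF NEGATIVELY ASSOCIATED RANDOM VARIABLES NEED NOT CONCENTRATE

Claude

*Autonomous unpublished manuscript*

A monotone submodular function of $n$ independent bits, with increments at most 1, stays within $O(\sqrt n)$ of its mean. Qiu and Singla asked whether such bounds persist under negative dependence. Under negative association, Duppala, Li, Luque, Srinivasan and Valieva obtained a lower tail bound measured from the mean of the independent model. We show that, around the true mean, both tail bounds fail by nearly the largest possible margin. For every $\varepsilon>0$, the function may lie $n^{1-\varepsilon}$ above its mean, and $n^{1-\varepsilon}$ below it, each with probability close to $1/2$. Negative association is established by a tensorization argument for covariances, resembling that of Boucheron, Bousquet, Lugosi and Massart for $\phi$-entropies. Submodularity comes from a smooth version of the distance to a sparse parity code.

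**1. Introduction.** Self-bounded functionals were among the first applications of the entropy method [4]. Using the tensorization of $\phi$-entropies [12], Boucheron, Bousquet, Lugosi and Massart [3] bounded their centered moments of order $p$ by a multiple of $\sqrt{p\,\mathbb EZ}+p$. Monotone submodular functions belong to this class [17]. In combinatorial optimization they are often evaluated at the output of a rounding procedure, whose coordinates are negatively dependent rather than independent.

Sums of negatively associated variables obey the Chernoff bounds [6]. For submodular functions, lower tail bounds were proved for particular rounding procedures in [5, 10]. Qiu and Singla [14] showed that negative association can only increase the mean of a submodular function, and asked whether concentration also survives negative dependence. The best answer we know is that of Duppala et al. [7]. Let $X$ be negatively associated, let $X^*$ have independent coordinates with the same marginals, and put $\mu_0=\mathbb Ef(X^*)$. They prove

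$$\mathbb P\{f(X)\le(1-t)\mu_0\}\le e^{-\mu_0t^2/2}.$$

As they note, $\mu_0$ may be smaller than $\mathbb Ef(X)$. The ratio is $3/4$ for a sum of terms $\max(X_i,X_i')$ with $X_i'=1-X_i$ and independent fair bits $X_i$. So an upper tail bound cannot be centered at $\mu_0$, and the remaining question is concentration around the true mean. Gaussian bounds at scale $\sqrt n$ are known under the strong Rayleigh property [13] and under negative regression [8].

We answer this question in the negative for negative association. Since our functions are Lipschitz, the example also contradicts the conjecture of Mossel recorded in [13]. Submodularity is a much stronger requirement, however. Subtracting a multiple of $(\sum x_i)^2$ makes any Lipschitz function submodular, but it inflates the increments by a factor of order $n$.

One of our steps resembles the proof of tensorization in [3], Section 3.1. That proof splits a $\phi$-entropy into a conditional part and the entropy of a conditional mean, and proceeds by induction. An analogous argument for covariances reduces negative association to a condition on one variable at a time. We use it to build two negatively associated laws that, for every bipartition of the coordinates, agree on one of the two sides. The same splitting then shows that their mixture is negatively associated. Finally, we construct a submodular function that tells the two laws apart.

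Three ideas come from elsewhere. Random parity constraints look independent on small sets [9, 15]. Distributing symbols along a pseudorandom graph amplifies such properties [1]. Expansion makes decoding contract on sparse sets [16].

Section 2 states the results, and Section 3 contains the tensorization argument. Section 4 converts integer variables into bits. Section 5 constructs the smooth distance, and Section 6 proves the main theorem. Two routine lemmas are proved in the Appendix.

**2. Main results.**

2.1. *Notation.* All random variables take finitely many values, and "increasing" means coordinatewise nondecreasing. A vector $X$ is *negatively associated* (NA) [11] if

$$\operatorname{Cov}(F(X_A),G(X_B))\le0$$

for every partition $(A,B)$ of its coordinates and all increasing $F,G$.

Let $\mathcal S_n$ be the class of functions $f$ on $\{0,1\}^n$ with $f(0)=0$ whose increments $f(x+e_i)-f(x)$ lie in $[0,1]$ and are nonincreasing in $x$. These are the monotone submodular functions with increments at most 1. Note that $0\le f\le n$.

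2.2. *Basic theorems.* We first recall the independent case, from Theorem 1 and Corollary 1 of [3].

PROPOSITION 1. *Let $p\ge2$ be an integer.*

(i) *If $Z$ is a function of $r$ independent variables, each of which affects it by at most $c$, then $\|Z-\mathbb EZ\|_p\le2c\sqrt{pr}$.*

(ii) *If $Z=f(X)$ with $f\in\mathcal S_n$ and independent bits $X_i$, then $\|Z-\mathbb EZ\|_p\le C(\sqrt{p\,\mathbb EZ}+p)$ for a universal $C$.*

Our main result is the following.

THEOREM 1. *For every $\varepsilon>0$ and all $n\ge n_0(\varepsilon)$, there are an NA vector $X\in\{0,1\}^n$ and a function $f\in\mathcal S_n$ such that $Z=f(X)$ satisfies*

$$\mathbb P\{Z\ge\mathbb EZ+n^{1-\varepsilon}\}\ge\tfrac12-e^{-\sqrt n},\qquad \mathbb P\{Z\le\mathbb EZ-n^{1-\varepsilon}\}\ge\tfrac12-e^{-\sqrt n}.$$

The example is first built from bounded integers. The next theorem turns these into bits.

THEOREM 2. *For every integer $M\ge1$ and every $\delta\in(0,1)$, there are integers $m,k$ and a Markov kernel from $\{0,\dots,M\}$ to $\{0,1\}^k$ with two properties.*

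(i) *On input $v$, the output has exactly $m+v$ ones with probability at least $1-\delta$.*

(ii) *Applying the kernel independently to each coordinate of an NA vector with entries in $\{0,\dots,M\}$ gives an NA vector.*

2.3. *A corollary.* Since $0\le f\le n$, Theorem 1 determines the worst-case exponent of the variance.

COROLLARY 1. *The supremum of $\operatorname{Var}f(X)$ over $f\in\mathcal S_n$ and NA vectors $X\in\{0,1\}^n$ is $n^{2-o(1)}$. Moreover, no bound $\|Z-\mathbb EZ\|_1\le C(1+\mathbb EZ)^a$ with $a<1$ holds in this class.*

REMARK. We do not know whether deviations of order exactly $n$ are possible, or whether $\sum X_i$ can be taken constant in Theorem 1.

**3. Tensorization of negative association.** For any $\sigma$-algebra $\mathcal F$,

$$\operatorname{Cov}(F,G)=\mathbb E\operatorname{Cov}(F,G\mid\mathcal F)+\operatorname{Cov}(\mathbb E[F\mid\mathcal F],\mathbb E[G\mid\mathcal F]).\tag{3.1}$$

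This is the polarized form of the splitting used in [3]. In the next lemma, bilinearity plays the role of the Jensen property there. The price is that $F$ and $G$ must be allowed different configurations of the other variables.

LEMMA 1. *Let $F,G$ be functions of independent variables $\xi_1,\dots,\xi_r$. Suppose that, for every $i$ and any two values $\omega,\omega'$ of the other variables,*

$$\operatorname{Cov}(F(\omega,\xi_i),G(\omega',\xi_i))\le0.$$

*Then $\operatorname{Cov}(F,G)\le0$.*

PROOF. Apply (3.1) with $\mathcal F=\sigma(\xi_2,\dots,\xi_r)$. The first term is nonpositive, by the case $\omega=\omega'$. By bilinearity, the two conditional means satisfy the hypothesis as functions of $r-1$ variables. Conclude by induction. □

The one-variable inequality we need says that a large negatively correlated component can absorb an almost arbitrary small one.

LEMMA 2. *Let $U$ be uniform on $\{0,\dots,T\}$ and let $R,R'\in\{0,\dots,q-1\}$. Suppose $R,R'$ are conditionally independent given $U=0$, and also given $U=T$. Then $(qU+R,\ q(T-U)+R')$ is NA.*

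PROOF. It suffices to consider indicators $F$ and $G$ of upper half-lines for the first and second coordinates. There are integers $i,j$ such that

- $F=0$ on $\{U<i\}$ and $F=1$ on $\{U>i\}$;
- $G=1$ on $\{U<j\}$ and $G=0$ on $\{U>j\}$.

The conditional means given $U$ are therefore oppositely monotone, and the conditional covariance vanishes unless $U=i=j\in\{1,\dots,T-1\}$. By (3.1), only the case $i=j\in\{1,\dots,T-1\}$ needs checking.

Put $\pi=1/(T+1)$, $a=\mathbb P\{U<i\}$, $b=\mathbb P\{U>i\}$ and $z=\mathbb E[FG\mid U=i]$. Then $a,b\ge\pi$ and $a+b=1-\pi$, so

$$\operatorname{Cov}(F,G)\le\pi z-(b+\pi z)(a+\pi z)\le\pi^2z-ab\le0.\qquad\square$$

Now take a finite directed multigraph, with loops allowed, and call its vertices *sites*. Each site has a private random variable. Each edge $e$ has a variable $U_e$, uniform on $\{0,\dots,T\}$, and two uniform signs $\sigma_e,\sigma'_e$. All of these are independent. Call $e$ *off* if $U_e\in\{0,T\}$.

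- The tail of $e$ receives the *load* $U_e$ and the sign $\sigma_e$.
- The head of $e$ receives the load $T-U_e$. It receives the sign $\sigma_e\sigma_e'$ if $e$ is off, and $\sigma_e$ otherwise.

The *color* $c_\alpha\in\{0,\dots,q-1\}$ of a site $\alpha$ is any function of its private variable and of the signs it receives. Set

$$V_\alpha=q\cdot(\text{total load of }\alpha)+c_\alpha.\tag{3.2}$$

PROPOSITION 2. *The vector $(V_\alpha)$ is NA.*

PROOF. Fix a partition $(A,B)$ and increasing $F(V_A),G(V_B)$. Apply Lemma 1 to the private variables and the triples $(U_e,\sigma_e,\sigma_e')$. A private variable, or an edge with both ends on one side, affects only one of $F,G$, so its covariance is zero.

Consider an edge with, say, its tail in $A$ and its head in $B$, and fix $\omega,\omega'$. Then $F$ is an increasing function of $qU_e+R$, and $G$ is an increasing function of $q(T-U_e)+R'$. Here $R$ and $R'$ are functions of the signs sent to the tail and to the head. These signs are independent when the edge is off, so Lemma 2 applies. □

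**4. From integers to bits.** Let $I=\{m,\dots,m+M\}$ and $0<\beta\le1/2$. For $w\in I$, let $P_w$ and $Q_w$ be the binomial laws with parameters $(w,1-\beta)$ and $(w,\beta)$. The following lemma is proved in Appendix A.1.

LEMMA 3. *There is a sequence $\kappa_m\to0$, depending only on $M$, such that the following hold for every $\beta$.*

(i) *Some law $Q^\flat$, stochastically between $Q_m$ and $Q_{m+M}$, satisfies $Q_w\ge(1-\kappa_m)Q^\flat$ pointwise for all $w\in I$.*

(ii) *Let $s,t\ge1$ be integers with $w_0=s+t-1\in I$. Put $x_w=P_w[s,\infty)$ and $y_w=Q_w[t,\infty)$. Then*

$$(x_{m+M}-x_m)(y_{m+M}-y_m)\le\kappa_m\,y_{w_0}(1-y_{w_0}).$$

PROOF OF THEOREM 2. Let $\rho=\delta/(2M+2)$. Choose $m$ with $\kappa_m\le\rho$, and then $k\ge(m+M)^2/\delta$. On input $v$, draw $w\in I$ with probability

$$\lambda_v(w)=\rho+(1-\delta/2)\mathbf 1_{\{w=m+v\}}.$$

Throw $w$ balls independently and uniformly into $k$ cells, and output the indicators of the occupied cells. A collision has probability at most $\delta/2$, which gives (i).

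For (ii) we replace one coordinate at a time. Let $(V,Y)$ be NA, with $V\in\{0,\dots,M\}$, and replace $V$ by its output. Fix a partition $(A,B)$ and increasing $F,G$. We may assume that $B$ contains a fraction $\beta\le1/2$ of the cells.

Let $N_A,N_B$ count the balls on the two sides. Averaging over the positions of the balls replaces $F,G$ by increasing functions $\varphi(N_A,Y_A)$ and $\psi(N_B,Y_B)$, without changing the covariance. If $\beta=0$, the claim follows directly from negative association of $(V,Y)$. Suppose $\beta>0$.

Given $V=v$, the counts have laws

$$\bar P_v=\sum_w\lambda_v(w)P_w,\qquad \bar Q_v=\sum_w\lambda_v(w)Q_w,$$

both stochastically increasing in $v$. Let $P^\flat$ be either $P_m$ or $P_{m+M}$. Then

$$\bar P_v\ge\rho P^\flat,\qquad\bar Q_v\ge(1-\rho)Q^\flat.\tag{4.1}$$

We claim that, for increasing functions $\varphi,\psi$ of one variable,

$$\mathbb E\big[(\varphi(N_A)-P^\flat\varphi)(\psi(N_B)-Q^\flat\psi)\mid V=v\big]\le0.\tag{4.2}$$

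By bilinearity, take $\varphi=\mathbf 1_{[s,\infty)}$ and $\psi=\mathbf 1_{[t,\infty)}$ with $s,t\ge1$. Write $p=P^\flat\varphi$ and $r=Q^\flat\psi$. There are three cases.

If $s+t>m+M$, then $\varphi(N_A)\psi(N_B)=0$. The left side of (4.2) equals $pr-r\bar P_v\varphi-p\bar Q_v\psi$, which is nonpositive by (4.1).

If $s+t\le m+1$, then $(1-\varphi(N_A))(1-\psi(N_B))=0$, and the same argument applies to $1-\varphi$ and $1-\psi$.

Otherwise $w_0=s+t-1\in I$. Given the total $w$, the covariance of $\varphi(N_A)$ and $\psi(N_B)$ is nonpositive. For $w=w_0$ the two events are complementary, and the covariance equals $-y_{w_0}(1-y_{w_0})$. Also $p\in[x_m,x_{m+M}]$ and $r\in[y_m,y_{m+M}]$. Thus the left side of (4.2) is at most

$$-\rho\,y_{w_0}(1-y_{w_0})+(x_{m+M}-x_m)(y_{m+M}-y_m),$$

which is nonpositive by Lemma 3(ii). This proves the claim.

Returning to functions of two arguments, set

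$$\bar F=\bar P_V\varphi(\cdot,Y_A),\quad F^\flat=P^\flat\varphi(\cdot,Y_A),\quad\bar G=\bar Q_V\psi(\cdot,Y_B),\quad G^\flat=Q^\flat\psi(\cdot,Y_B).$$

Apply (4.2) conditionally on $(V,Y)$. It gives $\mathbb E[FG]\le\mathbb E[\bar FG^\flat+F^\flat\bar G-F^\flat G^\flat]$, which rearranges to

$$\begin{aligned}\operatorname{Cov}(F,G)\le{}&\operatorname{Cov}(\bar F-\rho F^\flat,G^\flat)+\operatorname{Cov}(F^\flat,\bar G-(1-\rho)G^\flat)\\&-\mathbb E[\bar F-F^\flat]\,\mathbb E[\bar G-G^\flat].\end{aligned}$$

By (4.1), $\bar F-\rho F^\flat$ is increasing in $(V,Y_A)$, and $\bar G-(1-\rho)G^\flat$ is increasing in $(V,Y_B)$. Both covariances are therefore nonpositive. Finally, choose $P^\flat=P_m$ if $\mathbb E[\bar G-G^\flat]\ge0$, and $P^\flat=P_{m+M}$ otherwise. The last product is then nonnegative. □

**5. A smooth distance to a parity code.** Let $\mathcal U$ be a set of $3N$ *variables*, split into three parts of size $N$. Let $\mathcal T$ be a family of $DN$ *triples*, each containing one variable from each part, such that every variable lies in $D$ triples. For $a\in[-1,1]^{\mathcal U}$ and $b\in\mathcal T$, write $a_b=\prod_{u\in b}a_u$. For $z\in[-1,1]^{\mathcal T}$, let

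$$\operatorname{dist}(z)=\min_{\eta\in\{\pm1\}^{\mathcal U}}\sum_b|z_b-\eta_b|=\min_{\eta}\sum_b(1-z_b\eta_b).$$

This distance has no useful bound on its second differences. The next theorem provides a substitute that does.

THEOREM 3. *For every $\varepsilon>0$ there are $D\ge100$, $\gamma>0$, $0<\delta\le1/16$ and $C$ such that, for all large $N$, there are a family $\mathcal T$ as above and a $C^1$ function $\Phi\ge0$ on $[-1,1]^{\mathcal T}$ with the following properties.*

(a) *If $\eta$ is uniform on $\{\pm1\}^{\mathcal U}$, any at most $\gamma N$ of the products $\eta_b$ are independent uniform signs.*

(b) *$\Phi\le\operatorname{dist}$, and $\Phi(z)=\delta DN/2$ whenever $\operatorname{dist}(z)\ge4\delta DN$.*

(c) *$|\partial_b\Phi|\le1$, and*

$$|\partial_b\Phi(z)-\partial_b\Phi(z')|\le\sum_{b'}K(b,b')|z_{b'}-z'_{b'}|$$

*for a fixed symmetric nonnegative matrix $K$ with row sums at most $CN^\varepsilon$.*

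For $u\ne v$, let $\Gamma(u,v)$ be $4/D$ times the number of triples containing both $u$ and $v$, and let $\Gamma(u,u)=0$. The row sums of $\Gamma$ equal 8. Write $\Gamma_S$ for $\Gamma$ with the rows and columns outside $S$ set to zero. The next lemma is proved in Appendix A.2.

LEMMA 4. *For every $D\ge2$ there is $\gamma>0$ such that, for all large $N$, some family $\mathcal T$ satisfies* (a) *and the following two bounds.*

(i) *For every $S\subset\mathcal U$, $\|\Gamma_S\|\le4|S|/N+24/\sqrt D$.*

(ii) *For every $x\in\{\pm1\}^{\mathcal U}$ with averages $\bar x_1,\bar x_2,\bar x_3$ on the three parts,*

$$\Big|\frac1{DN}\sum_bx_b-\bar x_1\bar x_2\bar x_3\Big|\le\frac{20}{\sqrt D}.$$

PROOF OF THEOREM 3. Put $\delta=D^{-1/2}$ and $\theta=600\delta$. Choose $D$ so large that $\theta\le1/2$ and $\log8\le\varepsilon\log(1/\theta)$. Take $\mathcal T$ from Lemma 4, and define

$$W(z)=\min_{a\in[-1,1]^{\mathcal U}}\Big\{\sum_b(1-z_ba_b)-\frac D8\sum_u(1-a_u^2)\Big\}.$$

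The function $W$ is 1-Lipschitz for the $\ell_1$ norm. For $u\in b$ we have $1-a_u^2\le2(1-z_ba_b)$. Hence the expression in braces is at least $\frac14\sum_b(1-z_ba_b)$. This last sum is multilinear in $a$, so it is minimized at a vertex, and

$$\tfrac14\operatorname{dist}\le W\le\operatorname{dist}.$$

Let $\tau(t)=t-t^2/(2\delta)$ for $t\le\delta$ and $\tau(t)=\delta/2$ for $t\ge\delta$. Set

$$\Phi=DN\,\tau\big(W/(DN)\big).$$

Property (b) follows. We prove (c) in three steps. In the first two, $\|z-z'\|_1\le1$ and $W(z),W(z')\le2\delta DN$, and $a,a'$ are minimizers for $z,z'$.

*Step 1: the minimizers agree outside a small set.* We have $\sum_b(1-z_ba_b)\le8\delta DN$. Minimality in the coordinate $u$ shows that $a_u$ is the projection of $4h_u$ onto $[-1,1]$, where

$$h_u=\frac1D\sum_{b\ni u}z_b\prod_{v\in b\setminus u}a_v.$$

If $|a_u|<1$, then $1-a_uh_u>3/4$. The terms $1-a_uh_u$ are nonnegative and sum to $\frac3D\sum_b(1-z_ba_b)\le24\delta N$. So $|a_u|=1$ for all but $32\delta N$ variables. The same holds for $a'$.

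Let $\eta,\eta'$ be the sign vectors of $a,a'$, with $\operatorname{sign}0=1$. Since $1-z_b\eta_b\le2(1-z_ba_b)$, for large $N$ we get

$$\sum_b(1-\eta_b\eta_b')\le\sum_b(1-z_b\eta_b)+\sum_b(1-z_b\eta'_b)\le33\delta DN.$$

By Lemma 4(ii), the coordinatewise product $x=\eta\eta'$ satisfies $\bar x_1\bar x_2\bar x_3\ge1-53\delta$. Changing the sign of $a'$ on two whole parts preserves every $a'_b$, and so preserves minimality. We may therefore assume that each $\bar x_i\ge1-53\delta$.

Then $S=\{u:a_u\ne a'_u\}$ has at most $(64+80)\delta N$ elements. Lemma 4(i) gives $\|\Gamma_S\|\le\theta$.

*Step 2: contraction.* Put $d_u=|a_u-a_u'|$ and $s_u=\frac4D\sum_{b\ni u}|z_b-z_b'|$. The projection formula gives $d\le\Gamma_Sd+s$ coordinatewise. Hence

$$d\le\sum_{j\ge0}\Gamma_S^js.$$

Let $J=\lceil\log N/\log(1/\theta)\rceil$. For $j<J$, bound $\Gamma_S^j$ entrywise by $\Gamma^j$. The remaining terms have total Euclidean norm at most

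$$2\theta^J\|s\|_2\le\frac{24}{DN}\|z-z'\|_1.$$

Since $|a_b-a_b'|\le\sum_{u\in b}d_u$, we obtain

$$|a_b-a'_b|\le\sum_{b'}K_0(b,b')|z_{b'}-z'_{b'}|,\tag{5.1}$$

where

$$K_0(b,b')=\frac4D\sum_{j<J}\ \sum_{u\in b,\,v\in b'}\Gamma^j(u,v)+\frac{72}{DN}.$$

The matrix $K_0$ is symmetric and does not depend on $z,z'$. Its row sums are at most $2\cdot8^J+72\le16N^\varepsilon+72$.

*Step 3: the gradient.* Taking $z'=z$ in (5.1) shows that all minimizers have the same products $a_b$ when $W(z)\le2\delta DN$. Now $W$ is a minimum of affine functions over a compact family. By Danskin's theorem it is differentiable at such $z$, with $\partial_bW=-a_b$. Thus

$$\partial_b\Phi=-\tau'\big(W/(DN)\big)\,a_b$$

at these points, and the gradient vanishes wherever $W\ge\delta DN$.

By subdividing segments, it suffices to prove (c) when $\|z-z'\|_1\le1$. Then either both gradients vanish or (5.1) applies. On $[0,\infty)$ the function $\tau'$ takes values in $[0,1]$ and is $1/\delta$-Lipschitz. So (c) holds with $K(b,b')=K_0(b,b')+1/(\delta DN)$. □

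**6. Proof of the main theorem.** We may assume $\varepsilon<1/4$. Apply Theorem 3 with $\varepsilon/2$. All constants below depend only on $\varepsilon$, and $N$ is large.

6.1. *The two laws.* Let $\mathcal E$ be a new set of $DN$ elements, and fix an integer $\ell>2D/\gamma$. There are bijections $\iota_1,\dots,\iota_\ell:\mathcal T\to\mathcal E$ with the following property:

$$\text{if }B\subset\mathcal E\text{ and }|B|\le DN/2,\text{ at most }\gamma N\text{ triples have all their images in }B.\tag{6.1}$$

Indeed, for independent uniform bijections, a union bound over $B$ and over sets of $\lceil\gamma N\rceil$ triples bounds the failure probability by $4^{DN}2^{-\ell\gamma N}<1$.

The sites are $\mathcal U\cup\mathcal E$. To each triple $b$ attach a list of $L=3+\ell$ sites: its three variables, followed by $\iota_1(b),\dots,\iota_\ell(b)$. Join consecutive entries of each list by a new edge, equipped as in Section 3.

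Each variable $u$ has a private uniform sign $\eta_u$. Each triple $b$ has a sign $s_b$, which is private to the first site of its list. We consider two *phases*.

- In phase 0, every $s_b$ equals 1.
- In phase 1, the $s_b$ are independent uniform signs.

Each entry of the list of $b$ holds a *share*, defined as follows. Take the product of the signs it receives from its one or two adjacent edges in that list. Multiply by $\eta_u$ if the entry is a variable $u$, and also by $s_b$ if it is the first entry.

The product of the $L$ shares of $b$ is then $s_b\eta_b\zeta_b$, where $\zeta_b$ is the product of $\sigma'_e$ over the off edges of the list. Conditionally on everything except the signs $\sigma_e$, the shares are uniform subject to these product constraints, independently for different triples.

A site holds at most $\Delta=\max(D,\ell)$ shares. Let $q=2^\Delta$, and let the color of a site encode its shares in binary. Choose $T$ with $2L/(T+1)\le\delta/40$, and define $V$ by (3.2). Its entries are bounded by a constant $M$.

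LEMMA 5. *If a set $B$ of sites contains at most half of $\mathcal E$, then $V_B$ has the same law in both phases.*

PROOF. Condition on all $U_e$, $\sigma_e'$ and $s_b$. If the list of $b$ is not contained in $B$, its shares in $B$ are independent uniform signs, even given $\eta$ and the shares of other triples.

By (6.1), at most $\gamma N$ lists are contained in $B$. By Theorem 3(a), their products $s_b\eta_b\zeta_b$ are independent uniform signs. Hence all shares held in $B$ are independent uniform signs, whatever $(s_b)$ is. The loads depend only on $(U_e)$. □

Now choose the phase by a fair coin. Given a partition of the sites, apply (3.1) with $\mathcal F$ generated by the coin. The first term is nonpositive by Proposition 2. The second is zero by Lemma 5, because one side contains at most half of $\mathcal E$. Thus the mixture $V$ is NA.

Apply Theorem 2 with error probability $\delta/(40L)$. We obtain an NA vector $X$ made of one block of $k$ bits for each site, so of $k(D+3)N$ bits in all. For a given $n$, take the largest $N$ that fits, and pad $X$ with zeros that $f$ will ignore.

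6.2. *Separating the phases.* Let $w_\alpha\in\{0,\dots,k\}$ be the number of ones in block $\alpha$. For any such vector $w$, read shares from the binary digits of $(w_\alpha-m)\bmod q$. Let $z_b(w)$ be the product of the $L$ shares read for $b$, and put

$$\Psi(w)=\Phi(z(w)).$$

Let $H$ be the number of triples with $z_b(w)\ne s_b\eta_b$. Such an error requires an off edge or a misread site in the list of $b$. Thus $\mathbb EH\le\delta DN/20$ in each phase.

In phase 0, $\operatorname{dist}(z(w))\le2H$. Theorem 3(b) gives $\mathbb E_0\Psi\le\delta DN/10$.

In phase 1, the vector $(s_b\eta_b)_b$ is uniform. By Hoeffding's inequality, its distance to the code is at least $DN/2$, except with probability $2^{3N}e^{-DN/8}=o(1)$. By Markov's inequality, $H\le DN/8$ with probability at least $39/40$. When both events occur, $\operatorname{dist}(z(w))\ge DN/4\ge4\delta DN$, so $\Psi=\delta DN/2$. Consequently

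$$\mathbb E_1\Psi-\mathbb E_0\Psi\ge\delta DN/3.\tag{6.2}$$

6.3. *The submodular function.* Let $\mathcal T(\alpha)$ be the set of triples with a share at $\alpha$, and write $\nabla_\alpha$ for the forward difference in $w_\alpha$. Since $|\mathcal T(\alpha)|\le\Delta$, we have $|\nabla_\alpha\Psi|\le2\Delta$. We claim that

$$|\nabla_\alpha\nabla_{\alpha'}\Psi|\le\widetilde K(\alpha,\alpha'):=4\Delta\,\mathbf 1_{\{\mathcal T(\alpha)\cap\mathcal T(\alpha')\ne\emptyset\}}+4\sum_{b\in\mathcal T(\alpha)}\sum_{b'\in\mathcal T(\alpha')}K(b,b').$$

If the two sets meet, which includes the case $\alpha=\alpha'$, this follows from the bound on first differences. Suppose they are disjoint. Then $y=z(w+e_\alpha)-z(w)$ is supported on $\mathcal T(\alpha)$ and does not depend on $w_{\alpha'}$. The second difference equals

$$\int_0^1\big\langle\nabla\Phi(z(w+e_{\alpha'})+ty)-\nabla\Phi(z(w)+ty),\,y\big\rangle\,dt,$$

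and Theorem 3(c) gives the claim.

The matrix $\widetilde K$ is symmetric. Each triple lies in at most $L$ of the sets $\mathcal T(\alpha)$, so the largest row sum $R$ of $\widetilde K$ is $O(N^{\varepsilon/2})$. Define

$$f=\frac{1}{4\Delta+kR}\Big(\Psi(w)-\Psi(0)+(2\Delta+kR)\sum_\alpha w_\alpha-\frac12\sum_{\alpha,\alpha'}\widetilde K(\alpha,\alpha')w_\alpha w_{\alpha'}\Big).$$

The quadratic form $\frac12\sum\widetilde K(\alpha,\alpha')w_\alpha w_{\alpha'}$ has first differences in $[0,kR]$ and second differences $\widetilde K(\alpha,\alpha')$. So the first differences of $f$ lie in $[0,1]$, and all its second differences are nonpositive. As a function of the bits, $f$ belongs to $\mathcal S_n$.

By Lemma 5, each pair $(w_\alpha,w_{\alpha'})$ has the same law in both phases. The linear and quadratic terms therefore have the same mean in both. By (6.2), $Z=f(X)$ satisfies

$$\mathbb E_1Z-\mathbb E_0Z\ge c\,n^{1-\varepsilon/2}\tag{6.3}$$

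for a constant $c>0$.

6.4. *Conclusion.* Within each phase, $Z$ is a function of $O(n)$ independent variables: the edge variables, the private variables, and the randomness of the kernel at each site. Each of them affects at most two blocks, and so changes $Z$ by at most $2k$.

Apply Proposition 1(i) with $p=\lceil\sqrt n\rceil$, followed by Markov's inequality. In phase $i$, we get $|Z-\mathbb E_iZ|\le C'n^{3/4}$ with probability at least $1-e^{-\sqrt n}$. Since $\mathbb EZ=(\mathbb E_0Z+\mathbb E_1Z)/2$ and $\varepsilon<1/4$, Theorem 1 follows from (6.3) for large $n$. □

## APPENDIX

**A.1. Proof of Lemma 3.** We use the standard bound $\max_jQ_w(j)\le C/\sqrt{\beta w}$, and assume $m\ge M$.

(i) Let $Q^\flat$ be the pointwise minimum of the laws $Q_w$, $w\in I$, normalized to have mass 1. We have

$$Q_{w+1}(j)-Q_w(j)=\beta\big(Q_w(j-1)-Q_w(j)\big).$$

By unimodality, the total variation distance between consecutive laws is $\beta\max_jQ_w(j)\le C/\sqrt m$. So the minimum has mass at least $1-CM/\sqrt m$.

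Each ratio $Q_w/Q_m$ is nondecreasing on the support of $Q_m$, and each ratio $Q_w/Q_{m+M}$ is nonincreasing. These properties pass to the minimum, and they give the stochastic ordering.

(ii) Write $y=y_{w_0}$, $\Lambda=\max(2,(m+M)/s)$ and $\vartheta=\max(\beta,t/m)$. The formula

$$\frac{Q_{u+1}(j)}{Q_u(j)}=\frac{(1-\beta)(u+1)}{u+1-j}$$

shows that $Q_u(j)\le\Lambda^MQ_{w_0}(j)$ for $u\in I$ and $j\in\{t-1,t\}$. Moreover $Q_{w_0}(t-1)\le1-y$, $Q_{w_0}(t)\le y$, and

$$y_{u+1}-y_u=\beta Q_u(t-1)=\frac t{u+1}Q_{u+1}(t).$$

Therefore

$$y_{m+M}-y_m\le M\Lambda^M\vartheta\min(y,1-y)\le2M\Lambda^M\vartheta\,y(1-y).$$

Similarly, $x_{u+1}-x_u\le Q_u(t+u-w_0)$. Hence $x_{m+M}-x_m\le\min(1,Mh)$, where

$$h=\max\{Q_u(j):u\in I,\ j\ge t-M\}.$$

It remains to show that $\Lambda^M\vartheta\min(1,Mh)\to0$ uniformly.

If $t\ge3m/4$, then $h$ is exponentially small in $m$ by Hoeffding's inequality, while $\Lambda\le2m$ and $\vartheta\le2$.

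If $t<3m/4$, then $\Lambda\le8$ and $\vartheta\le1$. There are three possibilities.

- If $\vartheta\le m^{-1/4}$, there is nothing more to prove.
- If $\vartheta>m^{-1/4}$ and $\beta\ge\vartheta/4$, then $h=O(m^{-3/8})$.
- Otherwise $t>m^{3/4}$ and $\beta u\le t/2$ for all $u\in I$. Chebyshev's inequality gives $h\le(t/2)/(t/2-M)^2$, which tends to 0. □

**A.2. Proof of Lemma 4.** For $r\le3$ and $t\le D$, take independent uniform permutations $\pi_{r,t}$ of $\{1,\dots,N\}$. Let the triple indexed by $(t,i)$ use variable $\pi_{r,t}(i)$ in part $r$. We show that each required property holds with probability tending to 1.

*Property* (a). It fails only if some $j$ triples, with $1\le j\le\gamma N$, cover every variable an even number of times. Reveal the variables of $j$ given triples in one part, one at a time. Each repeats an earlier one with conditional probability at most $2j/N$, and at least $j/2$ must be repeats. The failure probability is thus at most

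$$\sum_{1\le j\le\gamma N}\binom{DN}j\Big(2^j(2j/N)^{j/2}\Big)^3\le\sum_{1\le j\le\gamma N}\big(62D\sqrt{j/N}\big)^j.$$

For $\gamma=(124D)^{-2}$, the $j$th term is at most $2^{-j}$ and tends to 0. So the sum tends to 0.

*Property* (i). Each off-diagonal block of $\frac D4\Gamma$ is a sum of $D$ independent uniform permutation matrices. For fixed $D$, the norm of such a sum on the orthogonal complement of the constants converges in probability to $2\sqrt{D-1}$. This is a case of the strong convergence theorem of Bordenave and Collins [2].

When these norms are at most $3\sqrt D$, every $x$ supported on $S$ satisfies

$$|\langle x,\Gamma x\rangle|\le\frac4N\|x\|_1^2+\frac{24}{\sqrt D}\|x\|_2^2\le\Big(\frac{4|S|}N+\frac{24}{\sqrt D}\Big)\|x\|_2^2.$$

*Property* (ii). For fixed $x$, the sum $\sum_bx_b$ has mean $DN\bar x_1\bar x_2\bar x_3$. A transposition in one permutation changes it by at most 4. Reveal the $3DN$ values of the permutations one at a time. Azuma's inequality bounds the probability of a deviation of $20\sqrt DN$ by $2e^{-4N}$. A union bound over the $8^N$ vectors $x$ completes the proof. □
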